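\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Har}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Monotone super-time-stepping for diffusion equations
with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no explicit $s$-stage Runge--Kutta methods with step size of order
$s^2$ satisfy the discrete maximum principle for all diffusion coefficients in a
given interval, however short the interval is. On the other hand, the classical
linear bound for monotone methods can always be exceeded: in every dimension, the
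largest monotone step lies between $s^{1+\varepsilon}$ and $s^{2-\varepsilon}$ for
some $\varepsilon>0$ and all large $s$. The exponent tends to $2$ for small and to
$1$ for large contrast of the coefficient. The main tools are Floquet theory and a
Harnack inequality that propagates through a recursion of polynomials.
\end{abstract}

\section{Introduction}
The standard finite difference discretization of $u_t=\nabla\cdot(a\nabla u)$, with
the mesh size scaled to one, is the system $u'=Lu$ on $\Z^d$, where
\begin{equation}\label{op}
 (Lu)(x)=\sum_{y\sim x}a_{xy}\,(u(y)-u(x)),\qquad K^{-1}\le a_{xy}=a_{yx}\le 1 .
\end{equation}
The sum runs over the $2d$ neighbours of $x$, and $K\ge1$ is the \emph{contrast}.
One step of an explicit Runge--Kutta method with $s$ stages has the form
$u\mapsto F(L)u$. Here $F$ is a real polynomial of degree at most $s$ with
$F(0)=1$, and $\tau=F'(0)$ is the step size. Conversely, every such polynomial with
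$\tau>0$ belongs to an $s$-stage method. We say that $F$ has (linear) order $p$ if
$F(w)=e^{\tau w}+O(w^{p+1})$.

We call $F$ \emph{$K$-monotone} if the matrix $F(L)$ has nonnegative entries for
every operator \eqref{op}. Since the rows of $F(L)$ sum to one, this is the same as
the discrete maximum principle. The quantity of interest is
\[ \tau_K(s)=\sup\{F'(0):\ F(0)=1,\ \deg F\le s,\ F\text{ is $K$-monotone}\}. \]

Repeated Euler steps give $\tau_K(s)\ge s/(2d)$. By the classical theory of
threshold factors \cite{BoCr78,Sp83,Kr86}, nothing better is possible if positivity
is required for all matrices for which the Euler step $1/(2d)$ is positive. If only
$\ell^2$-stability is required, then steps of order $s^2$ are available
\cite{HoSo80}, which is known as \emph{super-time-stepping}.

Meyer, Balsara, and Aslam \cite{MBA14} introduced the Runge--Kutta--Legendre (RKL)
methods in order to combine steps of order $s^2$ with monotonicity, with variable
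diffusion coefficients as a main application. Their ``convex monotone property''
requires a nonnegative stencil for every constant value of the coefficient up to the
maximal one. Runge--Kutta--Gegenbauer (RKG) methods were developed in
\cite{OS19,SSMA21}. For the one-dimensional heat equation with constant
coefficient, monotonicity of both families was proven by Tan, Aslam, and Bertozzi
\cite{TAB25}; see \cite{TAB26,ShCh26} for the most recent work. For variable
coefficients, the evidence has been numerical. As far as we know, it was open
whether any method is monotone with steps of order $s^2$, and even whether
$\tau_K(s)/s$ is unbounded for every $K$.

We answer both questions. Let
\[ \underline\alpha(K)=\liminf_{s\to\infty}\frac{\log\tau_K(s)}{\log s},\qquad
   \overline\alpha(K)=\limsup_{s\to\infty}\frac{\log\tau_K(s)}{\log s}. \]

\begin{theorem}\label{th:main}
In every dimension $d\ge1$,
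\[ 1<\underline\alpha(K)\le\overline\alpha(K)<2\qquad\text{for all }K>1 . \]
Moreover, $\underline\alpha(K)\to2$ as $K\to1$, and $\overline\alpha(K)\to1$ as
$K\to\infty$.
\end{theorem}

In contrast, $\tau_1(s)$ is of exact order $s^2$, as we see from
Proposition~\ref{pr:const} and Lemma~\ref{le:comp}. Thus the monotonicity of RKL and
RKG methods does not carry over to any contrast $K>1$, and no other choice of
polynomials repairs this. Theorem~\ref{th:main} is the combination of
Theorems~\ref{th:upper}, \ref{th:any}, and~\ref{th:small} below.

Throughout, inequalities between matrices are meant entrywise, and $\Delta$ is the
operator \eqref{op} with $a\equiv1$. The maximum norm on $\R^d$ is $|\cdot|$, while
$|\cdot|_1$ and $|\cdot|_2$ have their usual meaning. The constants $c,C>0$ may
change from line to line. For $\nu>0$, we write
$G_s^\nu=C_s^{(\nu)}/C_s^{(\nu)}(1)$ for the normalized Gegenbauer polynomials.
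They satisfy \cite{Sz75}
\begin{equation}\label{geg}
 |G_s^\nu|\le1\ \text{ on }[-1,1],\qquad (G_s^\nu)'(1)=\frac{s(s+2\nu)}{2\nu+1}.
\end{equation}

\section{Gegenbauer polynomials and constant coefficients}
For constant coefficients, the first-order RKL and RKG steps are
$G_s^\nu(I+\theta\Delta/(2d))$ with $0\le\theta\le1$ and $\nu=\frac12$ or
$\nu=\frac32$, respectively. The second-order versions are convex combinations of
these and the identity. Their positivity is a consequence of a theorem of
Schoenberg \cite{Sch42}: for $n\ge2$ and a polynomial $g$, the kernel
$g(\langle\cdot,\cdot\rangle)$ is positive definite on the sphere $S^n$ if and only
if $g$ is a nonnegative combination of the $C_j^{((n-1)/2)}$. By Gegenbauer's
connection formula \cite[Lecture~7]{As75}, $G_s^\nu$ is such a combination if
$\nu\ge(n-1)/2$.

\begin{proposition}\label{pr:const}
\begin{enumerate}
\item We have $G_s^\nu(I+\theta\Delta/(2d))\ge0$ for all $s$ and all
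$\theta\in[0,1]$ if and only if $\nu\ge d-\frac12$. In particular,
$\tau_1(s)\ge s^2/(4d^2)$.
\item Let $d=1$, and let $\Delta_N$ be the Laplacian on $\{1,\dots,N\}$ with zero
boundary values at $0$ and $N+1$. If $N\ge s$ and $\theta\in[0,1]$, then
$G_s^{3/2}(I+\theta\Delta_N/2)$ is nonnegative with row sums at most one.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The Fourier symbol of $I+\theta\Delta/(2d)$ at $\xi-\eta$ is
$\langle e(\xi),e(\eta)\rangle$, where
\[ e(\xi)=\bigl(\sqrt{1-\theta},\ (\sqrt{\theta/d}\cos\xi_j)_{j\le d},\
   (\sqrt{\theta/d}\sin\xi_j)_{j\le d}\bigr)\in S^{2d}. \]
For $\nu\ge d-\frac12$, the symbol of the step is therefore positive definite on
the torus. Its Fourier coefficients, which are the matrix entries, are then
nonnegative. Conversely, for $s=2$ and $\theta=2d/(2d+1)$, the diagonal entries are
a positive multiple of $2(1+\nu)/(2d+1)-1$. The bound on $\tau_1$ follows from
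\eqref{geg} with $\nu=d-\frac12$.

2. Restricting the kernel from $S^4$ to a parallel $S^3$ shows that
$G_s^{3/2}(1-\theta+\theta t)$ is a nonnegative combination of the Chebyshev
polynomials $U_j(t)$, $j\le s$. On $\Z$, the operator $U_j(I+\Delta/2)$ is
convolution with the indicator $k$ of $\{-j,-j+2,\dots,j\}$. For $j\le N$, odd
reflection gives
\[ U_j(I+\Delta_N/2)(x,y)=k(x-y)-k(x+y)-k(2N+2-x-y). \]
At most one of the last two terms is nonzero, and in that case $k(x-y)=1$. This
proves nonnegativity. By item~1, the step takes averages of the odd periodic
extension of the data, which bounds the row sums.
\end{proof}

\begin{remark}
For $d=1$, item~1 gives back the result of \cite{TAB25}. The failure of RKL methods
for $d=2$ was observed in \cite{TAB26}. Item~2 proves, for grids with at least $s$
points, the monotonicity of RKG methods under Dirichlet conditions, which was
conjectured in \cite{SSMA21} and is listed as open in \cite{TAB26}. Some
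restriction on $N$ is necessary: for $N=1$, $s=2$, $\theta=1$, the step is
multiplication by $-\frac14$.
\end{remark}

\section{A step size barrier for variable coefficients}
It suffices to treat $d=1$. Indeed, if the coefficients depend on $x_1$ only, then
$L$ acts on functions of $x_1$ as a one-dimensional operator, so $K$-monotonicity
in dimension $d$ implies $K$-monotonicity in dimension one.

The reason for the barrier is that in a smooth periodic medium, short waves travel
faster than long waves, which only see an averaged medium (cf.~\cite{Ba62}). We
turn this into a growth estimate for $F$ in the complex plane.

\subsection{A comparison principle}
Write $a_x=a_{x,x+1}$ and $j_x=a_x(u(x+1)-u(x))$. The equation $Lu=wu$ reads
\begin{equation}\label{transfer}
 \begin{pmatrix}u(x+1)\\ j_x\end{pmatrix}=
 \begin{pmatrix}1+w/a_x&1/a_x\\ w&1\end{pmatrix}
 \begin{pmatrix}u(x)\\ j_{x-1}\end{pmatrix}.
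\end{equation}
These matrices have determinant one. For periodic $a$, let $D(w)$ be half the trace
of their product over one period. The second item below is a Perron--Frobenius type
argument. It refines the inequality $|F(w)|\le F(|w|)$ for polynomials with
positive coefficients (cf.~\cite{BeEr15}).

\begin{lemma}\label{le:comp}
Let $F$ be $K$-monotone with $F(0)=1$ and $\deg F\le s$.
\begin{enumerate}
\item $F$ has nonnegative coefficients, $F'(0)\le s^2/2$, and
$|F(w)|\le e^{s\sqrt{|w|}}$ on $\C$.
\item Let $a$ be periodic with values in $[K^{-1},1]$. If $w\in\C$ and $w_0\ge0$
satisfy $|D(w)-1|\le D(w_0)-1$, then $|F(w)|\le F(w_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The numbers $k_x=F(\Delta)(0,x)$ are nonnegative, even in $x$, vanish for
$|x|>s$, and sum to one. Applying $F(\Delta)$ to $\cosh\kappa x$ gives
$F(w)=\sum_xk_xT_{|x|}(1+w/2)$ with the Chebyshev polynomials $T_k$. The polynomial
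$T_k(1+w/2)$ has only negative zeros, hence nonnegative coefficients, and its
derivative at $0$ is $k^2/2$. For $w=2\cosh\kappa-2\ge\kappa^2$, it equals
$\cosh k\kappa\le e^{k\sqrt w}$.

2. Write $D(w)=\cosh(\gamma+i\vartheta)$ with $\gamma\ge0$. Then
\[ |D(w)-1|=2\bigl|\sinh\tfrac{\gamma+i\vartheta}2\bigr|^2
   \ge2\sinh^2\tfrac\gamma2=\cosh\gamma-1 . \]
As $D(0)=1$, there is $w_1\in[0,w_0]$ with $D(w_1)=\cosh\gamma$. Let $u\neq0$ be a
solution of $Lu=wu$ that is multiplied by $e^{\gamma+i\vartheta}$ over each period.
There is also a solution $h>0$ of $Lh=w_1h$ with multiplier $e^\gamma$. For $w_1=0$
we take $h=1$. For $w_1>0$ the matrices in \eqref{transfer} are positive, and we
start from the Perron eigenvector of their product. Since $|u|/h$ is periodic, we
may normalize its maximum to be one. Then
\[ |F(w)|\,|u|=|F(L)u|\le F(L)h=F(w_1)\,h . \]
At a point where $|u|=h$, this gives $|F(w)|\le F(w_1)\le F(w_0)$.
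\end{proof}

We apply this to a medium for which $D$ is asymptotically explicit. For $K>1$, put
\[ \ell=\tfrac12\log K,\qquad \zeta=\zeta(w)=\sqrt{w+\tfrac14},\qquad
   S(w)=w\,\frac{\sinh^2(\ell\zeta)}{\zeta^2}. \]
The function $S$ is entire.

\begin{lemma}\label{le:ray}
Let $w_*\in\C$ and $w_0>0$ satisfy $|S(w_*)|<S(w_0)$. Then there is $t_0>0$ such
that every $K$-monotone $F$ with $F(0)=1$ satisfies $|F(tw_*)|\le F(tw_0)$ for
$0\le t\le t_0$.
\end{lemma}

\begin{proof}
Let $a(x)=x^2$ on $[e^{-\ell},1]$. Reflect this function at $x=1$ and extend it
with period $\Pi=2(1-e^{-\ell})$. It is Lipschitz with values in $[K^{-1},1]$. In
the variable $y=\int a^{-1/2}dx$, each half period has length $\ell$, and the
equation $(au')'=wu$ becomes $u_{yy}\pm u_y=wu$ with $u_y$ continuous. The transfer
matrices for $(u,u_y)$ over the two halves are
\[ e^{\mp\ell/2}\Bigl(\cosh(\ell\zeta)\,I+\frac{\sinh(\ell\zeta)}{\zeta}N_\pm\Bigr),
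 \qquad N_\pm=\begin{pmatrix}\pm\frac12&1\\ w&\mp\frac12\end{pmatrix}. \]
Since $\operatorname{tr}N_\pm=0$ and $\operatorname{tr}(N_-N_+)=2w-\frac12$, half
the trace of their product is $1+2S(w)$.

Now let $\delta=\Pi/n$, take the $n$-periodic coefficients $a_x=a(x\delta)$, and
call the corresponding half trace $D_n$. In the variables $(u,j/\delta)$, the
recursion \eqref{transfer} with $\delta^2w$ in place of $w$ is, up to
$O(\delta^2)$, Euler's method for $u'=j/a$, $j'=wu$. Hence
$D_n(\delta^2w)\to1+2S(w)$ locally uniformly as $n\to\infty$. Given $t>0$, choose
$n=\lceil\Pi/\sqrt t\rceil$. Then $t/\delta^2\to1$ as $t\to0$, so
$|D_n(tw_*)-1|<D_n(tw_0)-1$ for all small $t$. Lemma~\ref{le:comp} gives the claim.
\end{proof}

\subsection{The upper bound}
\begin{theorem}\label{th:upper}
For every $K>1$ there are $\rho\in(\frac12,1)$ and $C$ such that
$\tau_K(s)\le Cs^{1/\rho}$ for all $s$. Any prescribed $\rho\in(\frac12,1)$ is
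admissible if $K$ is sufficiently large.
\end{theorem}

\begin{proof}
Suppose first that $\Im w_*>0$, $w_0>0$, and $\rho\in(\frac12,1)$ satisfy
\begin{equation}\label{pair}
 |S(w_*)|<S(w_0),\qquad \Re w_*^\rho>w_0^\rho .
\end{equation}
With $\theta=\arg w_*$, it follows that $\rho\theta<\pi/2$, that $w_0<|w_*|$, and
that $\kappa:=w_0^\rho/\Re w_*^\rho<1$. Take $t_0$ from Lemma~\ref{le:ray} and let
$R=t_0|w_*|$. For a $K$-monotone $F$ of degree at most $s$ with $F(0)=1$, the
number
\[ B=\sup_{0<w\le R}w^{-\rho}\log F(w) \]
is nonnegative and finite. We estimate $F$ on the boundary of the sector
$\{|\arg w|\le\theta,\ |w|\le R\}$. On the two rays, Lemma~\ref{le:ray} and complex
conjugation give $\log|F(w)|\le\kappa B\Re w^\rho$. On the arc,
Lemma~\ref{le:comp} gives $\log|F(w)|\le s\sqrt R\le C_0s\Re w^\rho$ with
$C_0=R^{1/2-\rho}/\cos\rho\theta$. As $\log|F|$ is subharmonic and $\Re w^\rho$ is
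harmonic, the maximum principle yields $B\le\max\{\kappa B,C_0s\}$. Thus
$B\le C_0s$. If $\tau=F'(0)\ge1/R$, then, the coefficients of $F$ being
nonnegative,
\[ \log2\le\log F(1/\tau)\le C_0s\,\tau^{-\rho}. \]
This proves $\tau_K(s)\le Cs^{1/\rho}$, and it remains to verify \eqref{pair}.

Let $K>1$ be arbitrary. Since $\sinh(\ell\zeta)/\zeta$ increases for $\zeta>0$ and
$\zeta(1)>1$, we have $S(1)>\sinh^2\ell$. Fix $w_0<1$ with $S(w_0)>\sinh^2\ell$.
For $w_*=(1+i\pi k/\ell)^2-\frac14$ with integers $k\to\infty$, we find
$|S(w_*)|\to\sinh^2\ell$ and $\Re\sqrt{w_*}\to1$. For a large $k$, \eqref{pair}
thus holds with $\rho=\frac12$ and, by continuity, with some $\rho>\frac12$.

Finally, let $\rho\in(\frac12,1)$ be given. Put $w_*=iy$ and $w_0=2y^2$, with $y>0$
so small that the second inequality in \eqref{pair} holds. We have
\[ (\Re\zeta(w_*))^2=\tfrac12\Bigl(\tfrac14+\sqrt{\tfrac1{16}+y^2}\Bigr)
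   \le\tfrac14+y^2<\zeta(w_0)^2 . \]
Hence $S(w_*)/S(w_0)\to0$ as $\ell\to\infty$, and \eqref{pair} holds for all large
$K$.
\end{proof}

\begin{remark}
The barrier is not caused by jumps of the coefficient. Since $t_0$ may be
decreased, it persists if only those periodic coefficients are admitted whose
neighbouring values differ by less than a fixed positive number. It also covers
sequences of steps and multistep methods whose total effect is a polynomial in $L$.
To reach time one on a mesh of size $h$ monotonically, such a method needs at least
$ch^{-2\rho}$ applications of $L$, where $2\rho>1$. Stability alone requires only
$O(h^{-1})$.
\end{remark}

\begin{remark}
The same bound holds if, as in \cite{MBA14}, the requirement in one dimension is
that increasing data remain increasing. This means $F(\tilde L)\ge0$ for the
operator $\tilde Lv=\Delta(av)$, which acts on the differences of $u$. In the proof
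of Lemma~\ref{le:comp}, one replaces $u$ and $h$ by their differences, and uses
$1/a$ as the positive solution when $w_1=0$.
\end{remark}

\section{Monotone methods with superlinear step size}
We construct the polynomials recursively, passing in each step from one length
scale to a larger one. The new matrix is a power of the old one plus terms of
either sign. Near the diagonal, positivity comes from comparison with a known
kernel. Far from the diagonal all entries are tiny, and absolute error bounds are
of no use. There we use a Harnack inequality that reproduces itself on the next
scale.

\subsection{Kernel estimates}
Fix an order $p\ge1$ and let $P=\sum_{j=0}^p(L/4d)^j/j!$. The spectrum of $L/4d$
lies in $[-1,0]$, so that of $P$ lies in $[0,1]$. Moreover,
\[ P=\sum_{j=0}^pc_j\Bigl(I+\frac L{4d}\Bigr)^j,\qquad
   c_j=\frac1{j!}\sum_{i=0}^{p-j}\frac{(-1)^i}{i!}\ge0,\qquad c_p=\frac1{p!}. \]
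Thus $P$ is symmetric and stochastic, and its entries are uniformly positive for
$|x-y|_1\le p$ and zero otherwise. The corresponding weighted graph satisfies
volume doubling and the Poincar\'e inequality. By Delmotte's theorem
\cite[Theorem~1.7, Proposition~4.1]{De99}, there are $c,C,\beta>0$, depending only
on $d,K,p$, such that for all $n\ge1$
\begin{align}
 P^n(x,y)&\le Cn^{-d/2}e^{-c|x-y|^2/n},\label{gup}\\
 P^n(x,y)&\ge cn^{-d/2}e^{-C|x-y|^2/n}\qquad\text{if }|x-y|_1\le pn,\label{glow}\\
 |P^n(x,y)-P^n(x',y)|&\le Cn^{-d/2}\bigl(|x-x'|/\sqrt n\bigr)^\beta .\label{hoel}
\end{align}

Let $V=-\log P$, with $\infty$ admitted as a spectral value. Let $X$ be the Banach
space of continuous functions $\phi$ on $[0,\infty)$ with $(1+u)^d\phi(u)\to0$ as
$u\to\infty$, normed by $\|\phi\|_*=\sup_u(1+u)^d|\phi(u)|$. We set
$\phi(\infty)=0$. Then
\begin{equation}\label{spec}
 |\phi(tV)(x,y)|\le C\|\phi\|_*\,t^{-d/2},\qquad t\ge1 .
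\end{equation}
Indeed, let $\sigma_x$ be the spectral measure of $V$ for the unit vector at $x$.
The bound \eqref{gup} with $n=\lceil1/v\rceil$ gives $\sigma_x([0,v])\le Cv^{d/2}$
for $0<v\le1$, and for $v>1$ this is trivial. Hence
$\int(1+tv)^{-d}d\sigma_x(v)\le Ct^{-d/2}$, and \eqref{spec} follows by the
Cauchy--Schwarz inequality.

\begin{lemma}\label{le:decay}
Let $\Lambda\ge2$ and $e^{-1}\le\theta<1$. Suppose that $\phi_0(u)=e^{-u}$, that
$|\phi_{n+1}(u)|\le|\phi_n(u/\Lambda)|^2$ for $u\ge0$, and that $|\phi_n|\le\theta$
on $[1,\Lambda]$ for all $n$. Then $|\phi_n(u)|\le\theta^{2^j}$ for
$u\ge\Lambda^j$ and all $n,j\ge0$. In particular, the $\phi_n$ decay faster than
any power, uniformly in $n$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. The claim for $(n,j)$ implies that for $(n+1,j+1)$. The
claim for $(n+1,0)$ follows from that for $(n+1,1)$ and the assumption on
$[1,\Lambda]$.
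\end{proof}

\subsection{A Harnack inequality that propagates}
Let $M\ge2$ and $r\ge1$ be integers, and let $H\ge1$. We say that a polynomial $Q$
in $L$ satisfies $\Har(H,r)$ at $(x,y)$ if $Q(x,y)\ge0$ and
\begin{equation}\label{harnack}
 Q(x',y)\le He^{-|x-y|/r}\,Q^M(x,y)\qquad\text{whenever }|x'-x|\le r .
\end{equation}
If no pair is specified, this is meant for all pairs.

\begin{lemma}\label{le:base}
There are an odd $M\ge3$ and $H_0\ge1$, depending only on $d,K,p$, such that
$P^{r^2}$ satisfies $\Har(H_0,r)$ for all $r\ge1$.
\end{lemma}

\begin{proof}
Let $|x'-x|\le r$ and $P^{r^2}(x',y)\ne0$. If $M\ge d+1$, then
$|x-y|_1\le pr^2+dr\le pMr^2$, so \eqref{glow} applies to $P^{Mr^2}(x,y)$. We use
$|x'-y|^2\ge\frac12|x-y|^2-r^2$ in \eqref{gup}, and take $M\ge4C/c$. Then
\[ P^{r^2}(x',y)\le C'e^{-c|x-y|^2/(4r^2)}\,P^{Mr^2}(x,y), \]
which implies \eqref{harnack}.
\end{proof}

From now on $M$ is this number, and $\mu=M-1$. If $Q$ satisfies $\Har(H,r)$, then
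for $k\ge1$
\begin{align}
 Q^k(x',y)&\le H^jQ^{k+j\mu}(x,y), &&|x-x'|\le jr,\label{shift}\\
 Q^k(x,y)&\le\tbinom kjH^je^{-j|x-y|/(kr)}\,Q^{k+j\mu}(x,y), &&1\le j\le k .\label{gain}
\end{align}
For \eqref{shift}, we move from $x'$ to $x$ in $j$ steps of length at most $r$, and
apply \eqref{harnack} each time to the first factor. For \eqref{gain}, we write
$Q^k(x,y)$ as a sum over paths with $k$ steps. The $j$ longest steps of a path have
total length at least $j|x-y|/k$. We apply \eqref{harnack} with $x'=x$ to these
steps and sum over their possible positions.

\begin{lemma}\label{le:far}
Let $b\ge8$ and $m\ge bM$ be integers, and let $H,C_1\ge1$. There is $A$, depending
only on $H,M,b,m,C_1$, with the following property. If $Q$ satisfies $\Har(H,r)$,
if $8r\le r'\le br$, and if
\[ \tfrac14Q^m\le Q'\le C_1Q^m , \]
then $Q'$ satisfies $\Har(H,r')$ at all pairs with $|x-y|\ge Ar'$.
\end{lemma}

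\begin{proof}
Let $|x'-x|\le r'$, and put $k=m+b\mu$ and $j=m-b$. Then $k\le2m$, $j\ge m/2$, and
$k+j\mu=mM$. By \eqref{shift} and \eqref{gain},
\[ Q'(x',y)\le C_1H^bQ^k(x,y)\le C_1\tbinom kjH^me^{-|x-y|/(4r)}Q^{mM}(x,y). \]
Now $Q^{mM}\le4^M(Q')^M$ and $e^{-|x-y|/(4r)}\le e^{-2|x-y|/r'}$. Hence
$A=\log\bigl(4^MC_1\binom kjH^m\bigr)$ has the required property.
\end{proof}

At the remaining pairs, \eqref{harnack} is stable under perturbation. Let
$|x-y|\le Ar$. Suppose that $r^dQ(x',y)$ and $r^dQ^M(x,y)$ differ by at most
$\delta$ from numbers $\sigma'$ and $\sigma$, respectively, where
\begin{equation}\label{near}
 \sigma'\le\tfrac H2e^{-|x-y|/r}\sigma,\qquad \sigma\ge c_A>0 .
\end{equation}
Then the inequality in \eqref{harnack} holds as soon as
$(H+1)\delta\le\frac H2e^{-A}c_A$.

\subsection{Arbitrary contrast}
\begin{theorem}\label{th:any}
For all $d,p\ge1$ and $K\ge1$ there are $\alpha>1$ and $c>0$ such that, for all
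large $s$, there is a $K$-monotone polynomial of order $p$ and degree at most $s$
with step size at least $cs^\alpha$.
\end{theorem}

\begin{proof}
Let $b\ge\max\{24,4M\}$ be a multiple of $4$, so large that $m=b^2/4$ satisfies
$m-p\mu\ge2$. Put $H=2H_0$, and take $A$ from Lemma~\ref{le:far} with $C_1=2$.
Below we choose $\varepsilon\in(0,1]$ small and an integer $r_0\ge\max\{2,dA\}$
large.

Let $\Lambda=m+\varepsilon$. Let $\omega_0,\dots,\omega_p$ be the values at
$\Lambda$ of the Lagrange basis polynomials for the nodes $m-j\mu$, $0\le j\le p$.
Define
\[ q(t)=\sum_{j=0}^p\omega_jt^{m-j\mu},\qquad Q_0=P^{r_0^2},\qquad Q_{n+1}=q(Q_n). \]
Then $\omega_0=1+O(\varepsilon)$, $\omega_j=O(\varepsilon)$ for $j\ge1$, and
$q(e^{-v})=e^{-\Lambda v}+O(v^{p+1})$. Consequently, $Q_n$ is a polynomial in $L$
of order $p$ and degree at most $pr_0^2m^n$. Its step size is $t_n/(4d)$, where
$t_n=r_0^2\Lambda^n$. The theorem follows with $\alpha=\log\Lambda/\log m>1$ once
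we know that $Q_n\ge0$. We show that $Q_n$ satisfies $\Har(H,r_n)$ for
$r_n=\lceil\sqrt{t_n}\,\rceil$. Note that $8r_n\le r_{n+1}\le br_n$.

\emph{Comparison with the heat kernel.} The even polynomial $q(t)/t^2$ equals $1$
at $t=1$ and tends to $t^{m-2}$ in $C^1[-1,1]$ as $\varepsilon\to0$. For small
$\varepsilon$, we therefore have $|q(t)|\le t^2$ and $|q'(t)|\le2m$ on $[-1,1]$.
The function $q(e^{-v})-e^{-\Lambda v}$ vanishes together with its derivative at
$v=0$, and its second derivative is $O(\varepsilon)$ uniformly in $v\ge0$. So its
modulus is at most $C\varepsilon v^2$.

We have $Q_n=\phi_n(t_nV)$ with $\phi_0(u)=e^{-u}$ and
$\phi_{n+1}(u)=q(\phi_n(u/\Lambda))$. The errors $e_n(u)=|\phi_n(u)-e^{-u}|$ obey
\[ e_{n+1}(u)\le2m\,e_n(u/\Lambda)+C\varepsilon u^2/\Lambda^2 . \]
Since $2m+1\le\Lambda^2$, induction gives $e_n(u)\le C\varepsilon u^2$. In
particular, Lemma~\ref{le:decay} applies with $\theta=\frac12$ for small
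$\varepsilon$, and we obtain $\sup_n\|e_n\|_*\to0$ as $\varepsilon\to0$. Moreover,
$1\le r_n^2/t_n\le(1+1/r_0)^2$. By \eqref{spec}, given any $\delta>0$, we can thus
choose $\varepsilon$ and $r_0$ such that
\begin{equation}\label{close}
 \bigl|Q_n^j(x,y)-P^{jr_n^2}(x,y)\bigr|\le\delta r_n^{-d},\qquad j\in\{1,M\},
\end{equation}
for all $n,x,y$ and all $L$.

\emph{Induction.} The case $n=0$ is Lemma~\ref{le:base}. If $Q_n$ satisfies
$\Har(H,r_n)$, then $0\le Q_n^{m-j\mu}\le H^jQ_n^m$ by \eqref{shift}. For small
$\varepsilon$, independently of $n$, this gives
\[ \tfrac12Q_n^m\le Q_{n+1}\le2Q_n^m . \]
Hence $Q_{n+1}\ge0$. With $r=r_{n+1}$, Lemma~\ref{le:far} covers the pairs with
$|x-y|\ge Ar$. At the other pairs, the numbers $\sigma'=r^dP^{r^2}(x',y)$ and
$\sigma=r^dP^{Mr^2}(x,y)$ satisfy \eqref{near}. This follows from
Lemma~\ref{le:base} and from \eqref{glow}, which applies because $r\ge dA$. The
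constant $c_A$ does not depend on $\varepsilon$, $r_0$, $n$, or $L$. So
\eqref{close} with a sufficiently small $\delta$ completes the induction.
\end{proof}

\subsection{Small contrast}
To come close to the exponent $2$, we put a Gegenbauer factor into the recursion.
It provides the long step, while a pure power controls the tails.

\begin{theorem}\label{th:small}
For all $d\ge1$ and $\alpha<2$ there are $K>1$ and $c>0$ such that
$\tau_K(s)\ge cs^\alpha$ for all $s$.
\end{theorem}

\begin{proof}
Let $p=1$ and $K\le2$. We take $M$, $H_0$, and the constants in
\eqref{gup}--\eqref{spec} for $K=2$, so that they are valid for all $K\le2$. Fix an
integer $b\ge10M$, and put $m=2+4b\mu$ and $\nu=(d+3)/2$. Then
\[ \max\{4b,bM\}\le m\le4bM\le b^2/2 . \]
With $r_n=r_0b^n$ for a large integer $r_0$, define
\begin{equation}\label{rec}
 Q_0=P^{r_0^2},\qquad
 Q_{n+1}=\tfrac12\,G^\nu_{r_{n+1}}(P)\,Q_n^2+\tfrac12\,Q_n^m .
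\end{equation}
By induction, $Q_n$ has degree at most $r_0^2m^n$ in $L$, and by \eqref{geg} its
step size is at least $r_n^2/(8d(d+4))$. We show that $Q_n\ge0$ for all $n$ if
$r_0$ is large and $K$ is close to $1$. This gives the exponent
$2\log b/\log m\ge2\log b/\log(4bM)$, which tends to $2$ as $b\to\infty$.

\emph{Step 1: the limiting symbols.} Put $\gamma_k(u)=G_k^\nu(e^{-u/k^2})$. Then
$Q_n=\phi_n(r_n^2V)$, where $\phi_0(u)=e^{-u}$ and
\begin{equation}\label{symb}
 \phi_{n+1}(u)=\tfrac12\gamma_{r_{n+1}}(u)\,\phi_n(u/b^2)^2+\tfrac12\phi_n(u/b^2)^m .
\end{equation}
By the Mehler--Heine formula \cite[Theorem~8.1.1]{Sz75}, $\gamma_k$ converges
locally uniformly in $\C$ to
\[ \gamma(u)=\Gamma(\nu+\tfrac12)\,(2/z)^{\nu-1/2}J_{\nu-1/2}(z),\qquad z=\sqrt{2u}. \]
Our choice of $\nu$ makes $\gamma(|\xi|_2^2/4d)$ the Fourier transform of the
probability density $\chi(z)=c\,(1-2d|z|_2^2)_+$ on $\R^d$. In particular, $\gamma$
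is Lipschitz on $[0,\infty)$, and $|\gamma(u)|<1$ for $u>0$. Let $\Phi_n$ be
defined like $\phi_n$, with $\gamma$ in place of $\gamma_{r_{n+1}}$.

On $[1,b^2]$ we have $|\phi_{n+1}|\le\frac12(1+|\gamma_{r_{n+1}}|)$, and likewise
for $\Phi_{n+1}$. Hence Lemma~\ref{le:decay} applies with $\Lambda=b^2$ to both
sequences, uniformly for large $r_0$. The right-hand side of \eqref{symb} is
$m$-Lipschitz in $\phi_n(u/b^2)\in[-1,1]$, and $m/b^2\le\frac12$. By induction,
this has two consequences. First, the $\Phi_n$ are uniformly Lipschitz. Second,
given $U,\eta>0$, we have $|\gamma_k(u)-\gamma(u)|\le\eta u$ on $[0,U]$ for all
$k\ge r_0$ if $r_0$ is large, and then $|\phi_n(u)-\Phi_n(u)|\le\eta u$ on $[0,U]$
for all $n$. We conclude that
\begin{equation}\label{compact}
 \{\Phi_n\}\text{ is relatively compact in }X,\qquad
 \lim_{r_0\to\infty}\sup_n\|\phi_n-\Phi_n\|_*=0 .
\end{equation}

\emph{Step 2: the limiting kernels.} For $\phi\in X$, let $\check\phi$ be the
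inverse Fourier transform of $\phi(|\xi|_2^2/4d)$, so that
$|\check\phi|\le C\|\phi\|_*$. The functions $f_n=\check\Phi_n$ are probability
densities, $f_0$ is Gaussian with variance $1/(2d)$, and
\[ f_{n+1}=\tfrac12\,\chi*g_n^{*2}+\tfrac12\,g_n^{*m},\qquad g_n(z)=b^df_n(bz). \]
By the uniform decay of the $\Phi_n$, the $f_n$ are uniformly bounded and uniformly
Lipschitz.

Let $\mathcal U(v)$ be the convex set of radial densities $f$ for which
$e^{|z|_2^2/2v}f(z)$ is nonincreasing in $|z|_2$. These sets increase with $v$, and
\[ \mathcal U(v_1)*\mathcal U(v_2)\subset\mathcal U(v_1+v_2). \]
To see this, it suffices by superposition to consider the functions
$e^{-|z|_2^2/2v_i}1_{B_i}(z)$ with centred balls $B_i$. With
$\vartheta=v_1/(v_1+v_2)$, their convolution is
\[ e^{-|z|_2^2/2(v_1+v_2)}\int e^{-|y|_2^2(1/v_1+1/v_2)/2}\,
   1_{B_1}(\vartheta z+y)\,1_{B_2}((1-\vartheta)z-y)\,dy . \]
The integral is radial in $z$ and log-concave by Pr\'ekopa's theorem \cite{Pr73},
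hence nonincreasing in $|z|_2$. Now $f_0\in\mathcal U(1)$ and
$\chi\in\mathcal U(\frac12)$, while $\frac12+2/b^2\le1$ and $m/b^2\le1$. By
induction, $f_n\in\mathcal U(1)$ for all $n$.

It follows that $f_n(0)\ge(2\pi)^{-d/2}$. So the $f_n$ have a common positive lower
bound on some centred ball. If they have such a bound on the ball of radius
$\varrho$, then the $g_n^{*m}$ have one on the ball of radius
$m\varrho/(2b)\ge2\varrho$. The same then holds for the $f_{n+1}$, and trivially
for $f_0$. Therefore
\begin{equation}\label{pos}
 \inf_n\ \inf_{|z|\le R}f_n^{*j}(z)>0\qquad\text{for all }R>0,\ j\ge1 .
\end{equation}
We claim that there is $H_1$ such that, for all $n$,
\begin{equation}\label{limhar}
 f_n(z')\le H_1e^{-|z|}f_n^{*M}(z)\qquad\text{whenever }|z'-z|\le1 .
\end{equation}
For $|z|_2\le\sqrt d+2$, this follows from \eqref{pos} and boundedness. Otherwise,
let $B$ be the Euclidean ball of radius $\frac12$ around
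$z-(\sqrt d+\frac32)z/|z|_2$. For $y\in B$ we have $|y|_2\le|z|_2-\sqrt d-1$,
whereas $|z'|_2\ge|z|_2-\sqrt d$. Since $f_n\in\mathcal U(1)$, this yields
$f_n(y)\ge e^{|z|_2-\sqrt d-1/2}f_n(z')$. Inserting this into
$f_n^{*M}(z)\ge\int_Bf_n(y)f_n^{*\mu}(z-y)\,dy$ and using \eqref{pos} proves
\eqref{limhar}.

\emph{Step 3: convergence of the kernels.} We show that for $1\le j\le m$
\begin{equation}\label{conv}
 \sup_{n,x,y,L}\Bigl|r_n^dQ_n^j(x,y)-f_n^{*j}\Bigl(\frac{x-y}{r_n}\Bigr)\Bigr|\to0
 \qquad\text{as }r_0\to\infty,\ K\to1 .
\end{equation}
Let $P_0=I+\Delta/(4d)$. Since $0\le1-a_{xy}\le(K-1)\sqrt{a_{xy}}$, we have in
$\ell^2(\Z^d)$
\[ |\langle f,(P-P_0)g\rangle|\le(K-1)\,\langle f,(I-P)f\rangle^{1/2}
   \langle g,(I-P_0)g\rangle^{1/2}. \]
Also $\sum_{i\ge0}\langle P^if,(I-P)P^if\rangle\le\|f\|^2$, and likewise for $P_0$.
The identity $P^k-P_0^k=\sum_{i<k}P^i(P-P_0)P_0^{k-1-i}$ and the Cauchy--Schwarz
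inequality thus give $\|P^k-P_0^k\|\le K-1$. Averaging over cubes of side
$\lceil\eta\sqrt k\rceil$ and using \eqref{hoel}, we obtain for every $\eta>0$
\[ k^{d/2}|P^k(x,y)-P_0^k(x,y)|\le C\eta^\beta+(K-1)\eta^{-d}. \]
Together with the local central limit theorem for $P_0$, this shows that
\begin{equation}\label{lin}
 r^d\phi(r^2V)(x,y)-\check\phi((x-y)/r)\to0
\end{equation}
uniformly in $x,y,L$, as the integer $r\to\infty$ and $K\to1$, whenever
$\phi(u)=e^{-iu}$ with $i\in\{1,2,\dots\}$. These functions span a dense subspace
of $X$: for compactly supported $\phi$, approximate $e^u\phi(u)$ uniformly by
polynomials in $e^{-u}$. By \eqref{spec}, the expression in \eqref{lin} is bounded
by $C\|\phi\|_*$. Hence \eqref{lin} holds uniformly for $\phi$ in compact subsets
of $X$. Now \eqref{conv} follows from \eqref{compact} and \eqref{spec}.

\emph{Step 4: induction.} Let $H=\max\{H_0,2H_1\}$. We prove that $Q_n$ satisfies
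$\Har(H,r_n)$, the case $n=0$ being Lemma~\ref{le:base}. Assume this for $Q=Q_n$
and $r=r_n$, and let $G=G^\nu_{br}(P)$. The entries $G(x,y)$ vanish for
$|x-y|>br$, and $\|G\|\le1$ on $\ell^2$ by \eqref{geg}. Partitioning $\Z^d$ into
cubes with $r^d$ points, we get
\[ |QGQ(x,y)|\le\sum_{B,B'}r^d\,\max_BQ(x,\cdot)\,\max_{B'}Q(\cdot,y), \]
where the sum is over the pairs of cubes at distance at most $br$. For every
$z\in B$, symmetry and \eqref{shift} give
\[ \max_BQ(x,\cdot)\le HQ^M(x,z),\qquad
   \max_{B'}Q(\cdot,y)\le H^{b+2}Q^{1+(b+2)\mu}(z,y). \]
We average over $z\in B$ and note that the number of cubes $B'$ for each $B$ is
bounded in terms of $b$ and $d$. This gives $|QGQ|\le CQ^k$ with $k=2+(b+3)\mu$.
Since $m-k$ is a positive multiple of $\mu$, \eqref{gain} with $j=1$ and
\eqref{shift} lead to
\begin{equation}\label{dom}
 |GQ^2(x,y)|\le C_2\,e^{-|x-y|/(mr)}\,Q^m(x,y),
\end{equation}
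where $C_2$ depends only on $d,H,M,b$. In particular, $Q_{n+1}\le C_1Q^m$ with
$C_1=1+C_2$.

Take $A$ from Lemma~\ref{le:far}, and enlarge it so that $C_2e^{-Ab/m}\le\frac12$.
This number does not depend on $n$, $r_0$, or $K$. For $|x-y|\ge Ar_{n+1}$,
\eqref{dom} gives $Q_{n+1}(x,y)\ge\frac14Q^m(x,y)$. For $|x-y|\le Ar_{n+1}$, put
$z=(x-y)/r_{n+1}$. By \eqref{conv}, the number
$r_{n+1}^d(Q_{n+1}-\frac14Q^m)(x,y)$ is arbitrarily close to
\[ f_{n+1}(z)-\tfrac14g_n^{*m}(z)\ge\tfrac14g_n^{*m}(z), \]
and the right-hand side has a positive lower bound by \eqref{pos}. For large $r_0$
and $K$ close to $1$, we thus have $Q_{n+1}\ge\frac14Q^m\ge0$ everywhere.

Now Lemma~\ref{le:far} yields $\Har(H,r_{n+1})$ at the pairs with
$|x-y|\ge Ar_{n+1}$. At the other pairs, the numbers
$\sigma'=f_{n+1}((x'-y)/r_{n+1})$ and $\sigma=f_{n+1}^{*M}(z)$ satisfy \eqref{near}
by \eqref{limhar} and \eqref{pos}, and \eqref{conv} provides the required
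approximation. All conditions on $r_0$ and $K$ are independent of $n$, which
completes the induction.
\end{proof}

\begin{remark}
Both constructions are also monotone on boxes with periodic or homogeneous Neumann
conditions. To see this, one extends coefficients and data to $\Z^d$ periodically
or by even reflection. Conversely, an entry of $F(L)$ depends on finitely many
coefficients only, so the violations behind Theorem~\ref{th:upper} already occur on
finite grids.
\end{remark}

\section{Conclusion}
For constant coefficients, Gegenbauer polynomials give monotone steps of order
$s^2$ in every dimension. As soon as the coefficient may vary, every explicit
method loses a power of $s$, even for slowly varying periodic coefficients in one
dimension. Nevertheless, uniform ellipticity always allows monotone steps that
exceed the classical linear bound by a power of $s$, at any linear order. The
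exponent passes from $2$ to $1$ as the contrast grows.

We have not determined the exponent for a given $K$, nor shown that
$\underline\alpha(K)=\overline\alpha(K)$. Our constructions involve very large
constants and establish existence only. Finding efficient monotone methods for
moderate contrast remains open.

\end{document}
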